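\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The K\"ahler-hyperbolicity length from a Taylor expansion]{The K\"ahler-hyperbolicity length of a bounded symmetric domain from a Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Lee and Seo proved that the rank and genus of a bounded symmetric domain determine the gradient length of any local Bergman potential for which this length is constant. They also proved that the same number bounds from below the supremum of the gradient length of any global potential. We derive the first result from a second order Taylor expansion at a single point, and the second from Stokes' theorem on a single disc.
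\end{abstract}

\maketitle

\section{Introduction}

A complete K\"ahler manifold $(X,\omega)$ is called \emph{K\"ahler hyperbolic} here if $\omega=d\eta$ for a real $1$-form $\eta$ such that
\begin{equation*}
\norm{\eta}_{L^\infty}=\sup_X\abs{\eta}_\omega
\end{equation*}
is finite. Gromov \cite{Gromov} showed that such a primitive rules out $L^2$ harmonic forms outside the middle degree, with a spectral gap controlled by $\norm{\eta}_{L^\infty}$. For the Bergman metric of a strongly pseudoconvex domain, this vanishing goes back to Donnelly and Fefferman \cite{DF}.

Primitives often come from potentials. A \emph{local potential} of $\omega$ is a smooth real function $\varphi$ on a nonempty open set with $dd^c\varphi=\omega$, where $d^c=\frac{\im}{2}(\bar\partial-\partial)$. Its \emph{gradient length} is $\abs{\partial\varphi}_\omega=\sqrt2\abs{d^c\varphi}_\omega$. Kai and Ohsawa \cite{KO} found, on every bounded homogeneous domain, a global potential of the Bergman metric with constant gradient length. They showed that all such potentials give the same constant, and asked how it depends on the domain. The answer is due to Lee and Seo \cite{LS} for the ball, and to Choi, Lee and Seo \cite{CLS} for all bounded symmetric domains, in both cases even for local potentials.

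This paper gives a short proof of the main theorems of \cite{CLS}. Apart from calculus, it uses only the classical description of the Bergman kernel on a maximal polydisc, which is an input to \cite{CLS} as well.

\subsection{The value of a constant gradient length}
Let $\Omega=\Omega_1\times\cdots\times\Omega_s$ be a bounded symmetric domain whose irreducible factor $\Omega_k$ has rank $r_k$ and genus $c_{\Omega_k}$. Let $K_\Omega$ be its Bergman kernel and $\omega=dd^c\log K_\Omega(z,z)$ its Bergman metric. Following \cite{CLS}, the \emph{K\"ahler-hyperbolicity length} of $\Omega$ is the number $\cL_\Omega>0$ with
\begin{equation*}
\cL_\Omega^2=r_1c_{\Omega_1}+\cdots+r_sc_{\Omega_s}.
\end{equation*}

\begin{theorem}[{\cite[Theorem 1.1]{CLS}}]\label{thm:rigidity}
If a local potential $\varphi$ of the Bergman metric $\omega$ of $\Omega$ has constant gradient length, then $\abs{\partial\varphi}_\omega\equiv\cL_\Omega$.
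\end{theorem}

The proof in \cite{CLS} integrates the gradient field to a foliation by totally geodesic holomorphic curves. It then classifies the germs of such curves in a polydisc, and excludes those of less than full rank by a maximum principle on an auxiliary bidisc. We need none of these steps. Differentiating the hypothesis twice at one point shows that the gradient is an eigenvector, with eigenvalue $2$, of a positive definite Hermitian form. On a maximal polydisc this form is diagonal, and the theorem can be read off.

\subsection{The lower bound for global potentials}

\begin{theorem}[\cite{CLS,CCL}]\label{thm:bound}
Every smooth real $1$-form $\eta$ on $\Omega$ with $d\eta=\omega$ satisfies $\norm{\eta}_{L^\infty}\geq\cL_\Omega/\sqrt2$. In particular, every global potential $\varphi$ of $\omega$ satisfies
\begin{equation*}
\norm{\partial\varphi}_{L^\infty}\geq\cL_\Omega .
\end{equation*}
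\end{theorem}

By Theorem~\ref{thm:rigidity}, the potential of Kai and Ohsawa gives equality.

The bound for potentials is \cite[Theorem 1.2]{CLS}, proved there by a Bochner formula and a rescaling of potentials. Cho, Choi and Lee \cite{CCL} extended it to all primitives by a spectral argument. Choi and Lee \cite{CL26} then gave an elementary proof, which writes $\eta$ as a model primitive plus an exact form and applies Lagrange multipliers on the level sets of an exhaustion. As in \cite{CLS,CL26}, we restrict to the diagonal of a maximal polydisc. There we only compare the area of a disc with its perimeter. This is the familiar argument by which a bounded primitive yields a linear isoperimetric inequality.

\subsection{The K\"ahler-Einstein normalization and the plan of the paper}
The complete K\"ahler-Einstein metric of $\Omega$ with Ricci curvature $-\cK$ is $\omega_\cK=\omega/\cK$. If $\varphi$ is a potential of $\omega_\cK$, then $\cK\varphi$ is a potential of $\omega$, and
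\begin{equation*}
\abs{\partial\varphi}_{\omega_\cK}^2=\frac1\cK\abs{\partial(\cK\varphi)}_\omega^2 .
\end{equation*}
Theorems~\ref{thm:rigidity} and~\ref{thm:bound} therefore contain \cite[Theorem 1.4]{CLS}: the quantity $\abs{\partial\varphi}_{\omega_\cK}^2$ equals $\cL_\Omega^2/\cK$ whenever it is constant, and its supremum is at least $\cL_\Omega^2/\cK$ whenever $\varphi$ is global. So we work with the Bergman metric throughout.

The Taylor expansion is carried out in \S\ref{sec:gradient}. We recall the polydisc theorem in \S\ref{sec:polydisc} and prove both theorems in \S\ref{sec:proof}.

\section{The gradient of a K\"ahler potential at one point}\label{sec:gradient}

\subsection{Notation}
Subscripts on $\varphi$ denote ordinary partial derivatives in $z^\alpha$ and $\bar z^\beta$. Thus $\omega=dd^c\varphi=\im\sum g_{\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta$ with $g_{\alpha\bar\beta}=\varphi_{\alpha\bar\beta}$, and
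\begin{equation*}
\abs{\partial\varphi}_\omega^2=\sum g^{\bar\alpha\beta}\varphi_{\bar\alpha}\varphi_\beta ,
\end{equation*}
where $(g^{\bar\alpha\beta})$ is the inverse matrix of $(g_{\alpha\bar\beta})$. Real vectors and real $1$-forms are measured in the Riemannian metric $2\sum g_{\alpha\bar\beta}\,dz^\alpha d\bar z^\beta$. For $x,y\in\CC^n$ we put
\begin{equation*}
\ip{x,y}=\sum x^\alpha\overline{y^\alpha},\qquad \abs{x}^2=\ip{x,x},\qquad
\partial_x=\sum x^\alpha\frac{\partial}{\partial z^\alpha},\qquad
\bar\partial_y=\sum\overline{y^\alpha}\frac{\partial}{\partial\bar z^\alpha}.
\end{equation*}

\subsection{Differentiating a constant gradient length twice}

\begin{proposition}\label{prop:key}
Let $\varphi$ be a potential of a K\"ahler metric $\omega$ near $0\in\CC^n$, with $g_{\alpha\bar\beta}=\delta_{\alpha\beta}+O(\abs{z}^2)$. Let $v=(\varphi_{\bar1}(0),\ldots,\varphi_{\bar n}(0))$ be its gradient at $0$, and set
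\begin{equation*}
H(x,y)=\partial_x\bar\partial_y\partial_v\bar\partial_v\varphi(0),\qquad x,y\in\CC^n .
\end{equation*}
If $\abs{\partial\varphi}_\omega$ is constant, then
\begin{enumerate}
\item[(a)] the Hermitian form $H$ is positive definite;
\item[(b)] $H(v,y)=2\ip{v,y}$ for all $y\in\CC^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $g^{\bar\alpha\beta}=\delta_{\alpha\beta}-(g_{\alpha\bar\beta}-\delta_{\alpha\beta})+O(\abs{z}^4)$ and $\varphi_{\bar\alpha}=v^\alpha+O(\abs{z})$. Hence
\begin{equation*}
\abs{\partial\varphi}_\omega^2=\sum\varphi_\alpha\varphi_{\bar\alpha}-\sum(g_{\alpha\bar\beta}-\delta_{\alpha\beta})v^\alpha\overline{v^\beta}+O(\abs{z}^3).
\end{equation*}
The left side is constant, so it equals its value $\abs{v}^2$ at $0$. Therefore
\begin{equation}\label{eq:jet}
\sum\varphi_\alpha\varphi_{\bar\alpha}=\partial_v\bar\partial_v\varphi+O(\abs{z}^3).
\end{equation}
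Let $A$ be the symmetric matrix $(\varphi_{\alpha\beta}(0))$. The mixed third derivatives $\varphi_{\alpha\bar\beta\gamma}$ and $\varphi_{\alpha\bar\beta\bar\gamma}$ are first derivatives of $g_{\alpha\bar\beta}$, so they vanish at $0$. Applying $\partial/\partial z^\gamma$ and, separately, $\partial_x\bar\partial_y$ to \eqref{eq:jet} at $0$ thus gives
\begin{equation}\label{eq:two}
Av+\bar v=0,\qquad \ip{x,y}+\ip{Ax,Ay}=H(x,y).
\end{equation}
The second identity proves (a). By the first identity and the symmetry of $A$,
\begin{equation*}
\ip{Av,Ay}=-\ip{\bar v,Ay}=-\ip{\overline{Av},y}=\ip{v,y}.
\end{equation*}
Taking $x=v$ in the second identity now proves (b).
\end{proof}

\begin{remark}
The form $H(x,y)$ is the curvature $R(x,\bar y,v,\bar v)$ up to sign, and the second identity in \eqref{eq:two} is a Bochner formula before the trace is taken. The traced formula is \cite[Proposition 3.1]{CL21}. In \cite[\S2.3]{CLS23} it is combined with the first identity in \eqref{eq:two} to obtain, for the Bergman metric, the estimate $\abs{\partial\varphi}_\omega^2\geq n+1$. Statement (b) appears as a curvature identity in the proof of \cite[Theorem 2.1]{CLS}. Our simplification comes from not taking the trace. This preserves (a), which takes the place of the rank lemma \cite[Lemma 3.3]{CLS}.
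\end{remark}

\section{The Bergman metric on a maximal polydisc}\label{sec:polydisc}

From now on $\Omega\subset\CC^n$ is the product of the Harish-Chandra realizations of its factors, and $r=r_1+\cdots+r_s$ is its rank. The automorphisms of $\Omega$ act transitively and preserve $\omega$, and $z\mapsto-z$ is one of them. We use the polydisc theorem in the following classical form, where $\Delta$ is the unit disc; see \cite{Wolf}, \cite{Loos} and \cite[\S3]{FK}.

\begin{theorem}\label{thm:polydisc}
Every $v\in\CC^n$ lies in the span of linearly independent vectors $e_1,\ldots,e_r$ such that $\iota(\zeta)=\sum\zeta_je_j$ maps $\Delta^r$ into $\Omega$ and
\begin{equation*}
K_\Omega(\iota(\zeta),\iota(\zeta))=K_\Omega(0,0)\prod_{j=1}^r(1-\abs{\zeta_j}^2)^{-c_j}.
\end{equation*}
Here the list $c_1,\ldots,c_r$ consists of the genera $c_{\Omega_k}$, each repeated $r_k$ times.
\end{theorem}

For irreducible $\Omega$ this is the spectral decomposition of $v$, together with the formulas $K_\Omega=K_\Omega(0,0)N^{-c_\Omega}$ and $N(\iota(\zeta),\iota(\zeta))=\prod(1-\abs{\zeta_j}^2)$ for the generic norm $N$. The reducible case follows because the kernel of a product is the product of the kernels.

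The statement is unaffected by a linear change of coordinates, which multiplies $K_\Omega$ by a constant. We may therefore assume $g_{\alpha\bar\beta}(0)=\delta_{\alpha\beta}$. Invariance under $z\mapsto-z$ makes each $g_{\alpha\bar\beta}$ an even function, so
\begin{equation}\label{eq:normal}
g_{\alpha\bar\beta}=\delta_{\alpha\beta}+O(\abs{z}^2).
\end{equation}
Finally, Theorem~\ref{thm:polydisc} gives
\begin{equation}\label{eq:metric}
\iota^*\omega=\im\sum_{j=1}^r\frac{c_j\,d\zeta_j\wedge d\bar\zeta_j}{(1-\abs{\zeta_j}^2)^2},
\qquad \sum_{j=1}^rc_j=\cL_\Omega^2 .
\end{equation}

\section{Proofs of Theorems~\ref{thm:rigidity} and~\ref{thm:bound}}\label{sec:proof}

\subsection{Local potentials with constant gradient length}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
After composing with an automorphism, we may assume that $\varphi$ is defined near $0$. By \eqref{eq:normal}, Proposition~\ref{prop:key} applies. Write the gradient at $0$ as $v=\sum t_je_j$, with $e_1,\ldots,e_r$ as in Theorem~\ref{thm:polydisc}. For small $\tau\in\CC$, formula \eqref{eq:metric} at $\zeta=(\tau t_1,\ldots,\tau t_r)$ reads
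\begin{equation*}
(\partial_{e_j}\bar\partial_{e_k}\varphi)(\tau v)=\frac{c_j\delta_{jk}}{(1-\abs{\tau t_j}^2)^2}
=c_j\delta_{jk}\bigl(1+2\abs{t_j}^2\abs{\tau}^2+O(\abs{\tau}^4)\bigr).
\end{equation*}
The constant term and the coefficient of $\abs{\tau}^2$ give
\begin{equation*}
\ip{e_j,e_k}=c_j\delta_{jk},\qquad H(e_j,e_k)=2c_j\abs{t_j}^2\delta_{jk}.
\end{equation*}
By (a), no $t_j$ is zero. By (b) with $y=e_j$, we have $2c_j\abs{t_j}^2t_j=2c_jt_j$. Hence $\abs{t_j}=1$ for every $j$, and
\begin{equation*}
\abs{\partial\varphi}_\omega^2\equiv\abs{v}^2=\sum_{j=1}^rc_j\abs{t_j}^2=\cL_\Omega^2 . \qedhere
\end{equation*}
\end{proof}

\subsection{Global primitives}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Take any $e_1,\ldots,e_r$ as in Theorem~\ref{thm:polydisc}, and define $u\colon\Delta\to\Omega$ by $u(\tau)=\tau(e_1+\cdots+e_r)$. By \eqref{eq:metric}, the line element induced by $u$ is $\sqrt2\,\cL_\Omega\abs{d\tau}/(1-\abs{\tau}^2)$, and $u^*\omega$ is its area form. For $0<\rho<1$, Stokes' theorem bounds the area of $\{\abs{\tau}<\rho\}$ by $\norm{\eta}_{L^\infty}$ times its perimeter:
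\begin{equation*}
\frac{2\pi\cL_\Omega^2\rho^2}{1-\rho^2}
=\int_{\abs{\tau}<\rho}u^*\omega
=\int_{\abs{\tau}=\rho}u^*\eta
\leq\norm{\eta}_{L^\infty}\frac{2\sqrt2\,\pi\cL_\Omega\rho}{1-\rho^2}.
\end{equation*}
Thus $\norm{\eta}_{L^\infty}\geq\rho\cL_\Omega/\sqrt2$, and we let $\rho\to1$. For a global potential $\varphi$, take $\eta=d^c\varphi$ and use $\abs{\partial\varphi}_\omega=\sqrt2\abs{\eta}_\omega$.
\end{proof}

\end{document}
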